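\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]
\def\id{\operatorname{id}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Prim{\operatorname{Prim}}
\def\Ad{\operatorname{Ad}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title{Inducing primitive ideals in non-free dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system and $P$ a primitive ideal of $A$ with stability subgroup $S_P$. Echterhoff and Williams conjectured that every primitive ideal of $A\rtimes S_P$ lying over $P$ induces to a primitive ideal of $A\rtimes G$. We disprove this conjecture and determine all the connected groups for which it holds. They are the groups with relatively compact commutator subgroup, and the Lie groups locally isomorphic to the $ax+b$ group, the three-dimensional Heisenberg group or the motion group of the plane. The analogous statement for irreducible representations holds only for groups of the first kind. For discrete groups, we prove the conjecture in the virtually nilpotent case and give a polycyclic counterexample.
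\end{abstract}

\maketitle

\section{Introduction}

Let $(A,G,\alpha)$ be a separable $C^*$-dynamical system. Then $G$ acts on the primitive ideal space $\Prim A$, and the crossed product $A\rtimes G$ is usually studied by inducing representations from the stability subgroups $S_P=\{s\in G:\alpha_s(P)=P\}$. If $A=C_0(X)$, then every irreducible representation of a stability subgroup induces to an irreducible representation of the crossed product \cite{Gl,W2}. This fact underlies the descriptions of primitive ideal spaces in \cite{W2,CN}, and it allows Archbold and an Huef to translate strength of convergence in $X/G$ into multiplicity in the spectrum of $C_0(X)\rtimes G$. They have extended their theory for free transformation groups \cite{AaH} to non-commutative $A$ when the action on $\Prim A$ is free \cite{AaH2}, and to non-free actions when $A$ is commutative \cite{AaH3}. Any attempt to drop both restrictions meets a basic question: does induction from a stability subgroup produce a point of the spectrum, or at least a primitive ideal?

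Echterhoff and Williams made this question precise in \cite{EW}. The system has the \emph{Effros--Hahn induction property} (EHI) at $P$ if $\Ind_{S_P}^GJ$ is primitive for every $J\in\Prim(A\rtimes S_P)$ with $\Res J=P$. It has \emph{strong-EHI} at $P$ if $\Ind_{S_P}^G(\rho\rtimes V)$ is irreducible for every irreducible representation $\rho\rtimes V$ of $A\rtimes S_P$ with $\ker\rho=P$. They conjectured that every separable system has EHI at every $P$ (see also \cite[Chapter~8]{tfb2}). This would be a converse to the theorem of Sauvageot, Gootman and Rosenberg \cite{Sau,GR} that, for amenable $G$, every primitive ideal of $A\rtimes G$ arises in this way. Building on \cite{Sau}, Echterhoff and Williams proved strong-EHI under each of several extra hypotheses: for example, when $\rho$ is homogeneous, when $P$ is locally closed, and when $S_P$ is normal. In particular, it holds if $A$ is type I or $G$ is abelian. Ionescu and Williams obtained results of the same kind for Fell bundles \cite{IW}. To our knowledge, no failure of either property has been recorded.

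Here we show that the conjecture is false, and we find out how much of it survives. Say that a \emph{group} $G$ has EHI (or strong-EHI) if every separable system $(A,G,\alpha)$ has this property at every $P$. Our main theorem (Theorem~\ref{thm-main}) settles both questions for all connected groups. \emph{A connected group has strong-EHI if and only if its commutator subgroup is relatively compact. The only other connected groups with EHI are Lie groups locally isomorphic to the $ax+b$ group, the three-dimensional Heisenberg group or the motion group of the plane, and all of these do have EHI.} For discrete groups the dividing line is elsewhere. All virtually nilpotent groups have EHI (Theorem~\ref{thm-nilpotent}), but some polycyclic groups do not. We do not classify the discrete groups with EHI, but Theorem~\ref{thm-discrete} shows that virtual nilpotence is the right hypothesis for finitely generated linear or solvable groups if one allows finite products and finite extensions.

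The failures come from a kind of convergence which has no commutative analogue: the $S_P$-orbit of a strictly larger primitive ideal $Q$ can converge to $P$, although $Q$ is fixed by elements outside $S_P$. These elements produce intertwining operators for the induced representation. If, in addition, the orbit is no longer recurrent after passing to the crossed product by $S_P\cap S_Q$, then they also split its kernel.

In \S\ref{sec-setup} we collect the facts about induction that we need, and in \S\ref{sec-examples} we give two short counterexamples in which $A$ is nuclear. The positive results for strong-EHI and EHI are in \S\ref{sec-irred} and \S\ref{sec-prim}, respectively. In \S\ref{sec-escape} we build a counterexample from any pair of subgroups in a certain relative position. In \S\ref{sec-main} we locate such pairs using the structure of Lie groups, and deduce the main theorem.

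\subsection*{Preliminaries}
All groups are second-countable, locally compact and Hausdorff, all dynamical systems and Hilbert spaces are separable, and crossed products are full. Ideals of $C^*$-algebras are closed and two-sided. In a separable $C^*$-algebra, a proper ideal is primitive if and only if it is prime \cite[Proposition~4.3.6]{Ped}. For an ideal $I$ of $A$ we write $s\cdot I=\alpha_s(I)$. For $a\in A$, the function $s\mapsto\|a+s\cdot I\|$ is continuous on $G$, and $Q\mapsto\|a+Q\|$ is lower semi-continuous on $\Prim A$. A \emph{subquotient} of $G$ is the quotient of a closed subgroup by a closed normal subgroup of it. We write $\Z_n=\Z/n\Z$, and $T\wr\Z_2$ for the extension of $T\times T$ by the flip.

\section{The set-up: Induced representations and their spectral measures}\label{sec-setup}

Let $H$ be a closed subgroup of $G$ and $(\rho,V)$ a covariant representation of $(A,H,\alpha)$ on $\HH$. The representation $\Ind_H^G(\rho\rtimes V)$ acts on the functions $\xi:G\to\HH$ which satisfy $\xi(sh)=V_h^{-1}\xi(s)$ and are square-integrable for a quasi-invariant measure on $G/H$. The group acts by normalised left translation, and $A$ acts by
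\[
(\tilde\rho(a)\xi)(s)=\rho(\alpha_s^{-1}(a))\xi(s).
\]
If $J=\ker(\rho\rtimes V)$, then $\Res J:=\ker\rho$ and $\Ind_H^GJ:=\ker\Ind_H^G(\rho\rtimes V)$ depend only on $J$. Induction can be done in stages and preserves intersections, and $\Res\Ind_H^GJ=\bigcap_{s\in G}s\cdot\Res J$. We use the imprimitivity theorem in the following two forms (see \cite{Gr} and \cite[Chapters~4 and~5]{tfb2}).
\begin{enumerate}
\item[(I1)] If $\rho\rtimes V$ is irreducible, then only the scalars commute with both $\Ind_H^G(\rho\rtimes V)$ and the multiplication operators from $L^\infty(G/H)$.
\item[(I2)] Given a system $(B,H,\beta)$, let $\Ind_H^GB$ be the algebra of continuous functions $d:G\to B$ such that $d(ht)=\beta_h(d(t))$ and $\|d(\cdot)\|\in C_0(H\backslash G)$. Let $G$ act on it by right translation, and let $\epsilon$ be evaluation at $e$. There is a Morita equivalence between $B\rtimes H$ and $(\Ind_H^GB)\rtimes G$ which carries each representation $\rho\rtimes V$ to $\Ind_H^G((\rho\circ\epsilon)\rtimes V)$.
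\end{enumerate}

\begin{lemma}\label{lem-subquotient}
EHI and strong-EHI pass from a group to its subquotients.
\end{lemma}

\begin{proof}
For a quotient of $G$, inflate the action and the representations to $G$. This commutes with induction and does not change the range of any integrated representation. Now let $(B,G_1,\beta)$ be a system with $G_1$ closed in $G$, and let $P\in\Prim B$. The primitive ideal $\epsilon^{-1}(P)$ of $\Ind_{G_1}^GB$ has stability subgroup $S_P\subset G_1$. By (I2) and induction in stages, $\Ind_{S_P}^{G_1}(\rho\rtimes V)$ corresponds to $\Ind_{S_P}^G((\rho\circ\epsilon)\rtimes V)$ under a Morita equivalence. Morita equivalences preserve irreducibility and primitivity.
\end{proof}

The Borel structure of $\Prim A$ is standard, and each non-degenerate representation $\rho$ of $A$ on $\HH$ has a \emph{spectral measure} $\E_\rho$ on $\Prim A$ \cite{Gl,Ef}. It takes values in the centre of $\rho(A)''$, and assigns to the open set $\{Q:I\not\subset Q\}$ the projection onto $\overline{\rho(I)\HH}$. For covariant $(\rho,V)$ we have $V_h\E_\rho(Y)V_h^*=\E_\rho(h\cdot Y)$ and
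\begin{equation}\label{eq-spectral}
(\E_{\tilde\rho}(Y)\xi)(s)=\E_\rho(s^{-1}\cdot Y)\xi(s).
\end{equation}
For open $Y$ these formulas follow by using an approximate identity, and they extend to Borel $Y$ by a monotone class argument. The representation $\rho$ is \emph{homogeneous with kernel $P$} if $\E_\rho(\{P\})=1$. Equivalently, $\rho(P)=0$ and every ideal not contained in $P$ acts non-degenerately.

The next lemma isolates the method of \cite{Sau,EW}. The case $Y=\{P\}$ is their theorem on homogeneous representations.

\begin{lemma}\label{lem-disjoint}
Let $\rho\rtimes V$ be an irreducible representation of $A\rtimes H$. Suppose that $Y$ is an $H$-invariant Borel subset of $\Prim A$ such that $\E_\rho(Y)=1$ and $s\cdot Y\cap Y=\emptyset$ for $s\in G\setminus H$. Then $\Ind_H^G(\rho\rtimes V)$ is irreducible.
\end{lemma}

\begin{proof}
Let $c:G/H\to G$ be a Borel section. The map $(z,Q)\mapsto c(z)\cdot Q$ is a Borel injection of $G/H\times Y$ into $\Prim A$, so $c(B)\cdot Y$ is Borel for each Borel subset $B$ of $G/H$. By \eqref{eq-spectral}, $\E_{\tilde\rho}(c(B)\cdot Y)$ is multiplication by $1_B$. Thus $L^\infty(G/H)\subset\tilde\rho(A)''$, and (I1) applies.
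\end{proof}

\section{Two counterexamples}\label{sec-examples}

In this section $t$ denotes the generator of the factor $\Z$ of the group $T$.

\begin{thm}\label{thm-examples}
Suppose that either
\begin{enumerate}
\item[(a)] $T=M\times\Z$ with $M=\T$; or
\item[(b)] $T=M\rtimes\Z$, where $M$ is a discrete abelian group with a character $\chi\neq1$ such that the characters $\chi_n:m\mapsto\chi(t^{-n}mt^n)$ converge to $1$ as $n\to+\infty$.
\end{enumerate}
Then $G=T\wr\Z_2$ has an action on the $C^*$-algebra of a countable metabelian group for which EHI fails.
\end{thm}

\begin{proof}
Let $\Omega$ be the compact space of subsets of $\Z^2$, on which $\Z^2$ acts by translation. Let $D=C(\Omega)\rtimes\Z$ be the crossed product by horizontal translation, with canonical unitary $w$. This is the $C^*$-algebra of the group $(\bigoplus_{\Z^2}\Z_2)\rtimes\Z$. It is primitive because horizontal translation is a full shift and hence has a dense free orbit. We let $t$ act on $D$ by vertical translation, fixing $w$. We let $M$ act by the dual action in case (a), and trivially in case (b).

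By placing copies of all finite patterns in disjoint boxes, we can choose $x\in\Omega$ with dense $\Z^2$-orbit such that
\[
(0,0)\in x\subset\{(0,0)\}\cup\{(k,n):k<0,\ n<0\}.
\]
Define $\pi$ on $\ell^2(\Z)$ by $\pi(F)e_k=F(x+(k,0))e_k$ for $F\in C(\Omega)$ and $\pi(w)e_k=e_{k+1}$. Set $W_me_k=m^ke_k$ in case (a) and $W_m=\chi(m)1$ in case (b). Then $(\pi,W)$ is covariant for $M$. Put $\tau=\pi\rtimes W$, $Q=\ker\pi$ and $\sigma=\Ind_M^T\tau$. We may realise $\sigma$ on $\ell^2(\Z^2)$ so that $Fe_v=F(x+v)e_v$ and $w$ and $t$ act as the two shifts. Since the orbit of $x$ is dense, $D$ acts faithfully, that is, $\bigcap_nt^n\cdot Q=0$.

Let $p\in C(\Omega)$ be the characteristic function of $\{y:(0,0)\in y\}$. Then $\pi(p)$ is the rank-one projection onto the cyclic vector $e_0$. So $\pi$ is irreducible, and $0\neq pwpw^*\in Q$. As $D$ is prime, $Q$ cannot have a finite orbit. Hence its stability subgroup in $T$ is $M$.

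In case (a), let $f\in C^*(M)$ be the constant function $1$. It acts on $\ell^2(\Z^2)$ as the projection onto the span of the $e_{(0,n)}$. In case (b), $\chi$ is not in the closure of $\{\chi_n:n\geq1\}$, so there exists $f\in C^*(M)=C(\hat M)$ with $f(\chi)=1$ and $f(\chi_n)=0$ for $n\geq1$. It multiplies $e_{(k,n)}$ by $f(\chi_n)$. Now $p$ acts as the projection onto the span of $\{e_v:-v\in x\}$. So in both cases $q=pf\in D\rtimes T$ is mapped by $\sigma$ to the rank-one projection onto the cyclic vector $e_{(0,0)}$. In particular, $\sigma$ is irreducible.

Let $G$ act on $A=D\otimes D$ in the natural way, and let $P=Q\otimes D$. Then $A/P\cong\pi(D)\otimes D$ is primitive. Since $0\neq Q\neq D$, we have $S_P=M\times T$. The representation $\tau\otimes\sigma$ of $A\rtimes S_P$ is irreducible, and its kernel $J$ satisfies $\Res J=P$. Inducing in stages gives
\[
\Ind_{S_P}^G(\tau\otimes\sigma)\simeq\Ind_{T\times T}^G(\sigma\otimes\sigma)\simeq\Pi_+\oplus\Pi_-,
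\]
where $\Pi_\pm$ extends $\sigma\otimes\sigma$ and sends the generator $u$ of $\Z_2$ to $\pm$ the flip operator. The element $(q\otimes q)(1\pm u)$ lies in $\ker\Pi_\mp$ but not in $\ker\Pi_\pm$. Thus $\Ind_{S_P}^GJ$ is the intersection of two strictly larger ideals, and is not primitive.
\end{proof}

In case (a), $G$ has an abelian subgroup of index two. In case (b) we may take $M=\Z^2$, with $t$ acting by a hyperbolic matrix and $\chi$ on the stable manifold of $1\in\T^2$. Then $G$ is polycyclic and $A\rtimes G$ is the $C^*$-algebra of a finitely generated solvable group. So the conjecture already fails in Mackey's original setting of a group with a normal subgroup. Since every countable discrete group is a subquotient of the free group on two generators, Lemma~\ref{lem-subquotient} gives the following.

\begin{cor}\label{cor-free}
A group with a discrete non-abelian free subgroup does not have EHI.
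\end{cor}

\section{Almost periodic orbits and irreducibility}\label{sec-irred}

A closed subgroup $H$ is normal precisely when it acts trivially on $G/H$. The next theorem shows that almost periodicity of this action is enough for strong-EHI.

\begin{thm}\label{thm-periodic}
Let $(A,G,\alpha)$ be a system, $P\in\Prim A$ and $H=S_P$. Suppose that the closure of every $H$-orbit in $G/H$ is compact and minimal. Then strong-EHI holds at $P$.
\end{thm}

\begin{proof}
Let $\rho\rtimes V$ be irreducible with $\ker\rho=P$. Let $(O_n)$ be a decreasing basic sequence of open neighbourhoods of $P$, and set
\[
Y=\{Q\in\Prim A:Q\supset P\}\cap\bigcap_nH\cdot O_n.
\]
Each $\E_\rho(H\cdot O_n)$ is non-zero and commutes with $\rho\rtimes V$, so it is $1$. Thus $\E_\rho(Y)=1$. By Lemma~\ref{lem-disjoint}, it suffices to show that $Q\in Y\cap s\cdot Y$ implies $s\in H$.

There are $h_n\in H$ such that $h_n\cdot Q\to P$. After passing to a subsequence, we may assume that $h_nsH\to rH$ for some $r\in G$. Since $Q\supset s\cdot P$, for $a\in A$ we have
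\[
\|a+P\|\leq\liminf_n\|a+h_n\cdot Q\|\leq\lim_n\|a+h_ns\cdot P\|=\|a+r\cdot P\|.
\]
Thus the closed $H$-invariant set $\{gH:g\cdot P\subset P\}$ contains $rH$. By minimality it contains $sH$, so $s\cdot P\subset P$. The same argument applied to $s^{-1}\cdot Q\in Y\cap s^{-1}\cdot Y$ gives $s^{-1}\cdot P\subset P$. Hence $s\in H$.
\end{proof}

\begin{cor}\label{cor-metric}
Let $N$ be a closed subgroup of $G$ containing $[G,G]$, and suppose that the topology of $N$ is given by a left-invariant metric which is invariant under conjugation by $G$. If $N/(N\cap S_P)$ is compact, then strong-EHI holds at $P$. In particular, every connected group $G$ with $\overline{[G,G]}$ compact has strong-EHI.
\end{cor}

\begin{proof}
Write $H=S_P$ and let $d$ be the metric. Each $N$-orbit $Z$ in $G/H$ is compact, and is $H$-invariant because $[G,G]\subset N$. Its topology is given by the metric $(z,z')\mapsto\inf\{d(n,e):nz=z'\}$, which $H$ preserves. Orbit closures for an isometric action are minimal, so Theorem~\ref{thm-periodic} applies. For the last assertion, take $N=\overline{[G,G]}$. A connected group acts on a compact normal subgroup by inner automorphisms of that subgroup \cite{Iw}, so any bi-invariant metric on $N$ will do.
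\end{proof}

\section{Homogeneous ideals and primitivity}\label{sec-prim}

Let $P\in\Prim A$ and let $H$ be a closed subgroup of $S_P$. We call a proper ideal of $A\rtimes H$ \emph{$P$-homogeneous} if it is the kernel of some $\rho\rtimes V$ in which $\rho$ is homogeneous with kernel $P$. By \eqref{eq-spectral}, induction between closed subgroups of $S_P$ preserves this property. Our strategy for proving EHI is to replace a given representation by a homogeneous one with the same kernel, and the next three lemmas make this possible.

\begin{lemma}\label{lem-baire}
A $P$-homogeneous primitive ideal $J$ of $A\rtimes H$ is the kernel of an irreducible representation $\rho\rtimes V$ in which $\rho$ is homogeneous with kernel $P$. If $H=S_P$, then $\Ind_H^GJ$ is primitive.
\end{lemma}

\begin{proof}
Let $D=(A\rtimes H)/J$, and let $(I_n)$ be the ideals of $A$ corresponding to a basic sequence of open neighbourhoods of $P$. Since $D$ has a faithful representation in which $I_n$ acts non-degenerately,
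\[
\|d\|=\sup\{\|dk\|:k\in I_n,\ \|k\|\leq1\}\qquad(d\in M(D)).
\]
Now represent $D$ faithfully and irreducibly on $\HH$. The formula shows that $\|d\|=\sup\|d\xi\|$, where $\xi$ runs over the unit vectors in $\overline{I_n\HH}$. So the corresponding vector states detect positivity in $D+\C1$, and hence are dense in the pure state space of $D$ \cite[Lemma~3.4.1]{Dix}. Thus, extending states to $M(D)$, the pure states with norm one on $I_n$ form a dense $G_\delta$. So do the pure states whose GNS representation is faithful.

The pure state space is Polish \cite[Proposition~4.3.2]{Ped}, so some pure state lies in all these sets. Its GNS representation $\rho\rtimes V$ has kernel $J$, and $\E_\rho(\{P\})$ fixes the cyclic vector. This projection commutes with $\rho\rtimes V$, and hence is $1$. The last assertion now follows from Lemma~\ref{lem-disjoint} with $Y=\{P\}$.
\end{proof}

If $K$ is a closed normal subgroup of $H$, then $H$ acts on $A\rtimes K$. A proper $H$-invariant ideal is \emph{$H$-prime} if, whenever it contains the product of two $H$-invariant ideals, it contains one of them. The incomparability argument in the next proof is related to the theorems on maximality of primitive ideals in \cite{MR,E90}.

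\begin{lemma}\label{lem-central}
Let $H\subset S_P$, and let $\{e\}=K_0\subset K_1\subset\dots\subset K_r=K$ be discrete subgroups of $H$ with $[H,K_j]\subset K_{j-1}$. Then every $H$-prime ideal $J$ of $A\rtimes K$ with $\Res J=P$ is $P$-homogeneous.
\end{lemma}

\begin{proof}
Since $K$ is discrete, $A/P$ is a subalgebra of $(A\rtimes K)/J$. Take a pure state of $A/P$ with faithful GNS representation and extend it to a state of $(A\rtimes K)/J$. Let $\rho\rtimes V$ be the resulting representation and $\xi$ the cyclic vector. The subspaces $V_k\overline{\rho(A)\xi}$ have dense span, and $A$ acts on each irreducibly with kernel $P$. So $\rho$ is homogeneous with kernel $P$. By summing the conjugates of $\rho\rtimes V$ over a countable dense subset of $H$, we obtain an $H$-invariant $P$-homogeneous ideal $J'\supset J$. We will show that $J'=J$.

Let $J_j$ and $J_j'$ be the intersections of $J$ and $J'$ with $A\rtimes K_j$. Then $J_0=J_0'=P$. Each $J_j$ is $H$-prime, because an $H$-invariant ideal $I$ of $A\rtimes K_j$ generates the $H$-invariant ideal $\overline{I(A\rtimes K)}=\overline{(A\rtimes K)I}$.

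Suppose that $J_{j-1}=J'_{j-1}$. The compact group $C=(K_j/K_{j-1})^\wedge$ acts on $A\rtimes K_j$ by the dual action, which commutes with $H$ and has fixed-point algebra $A\rtimes K_{j-1}$. For closed $F\subset C$, set $I_F=\bigcap_{\psi\in F}\psi\cdot J_j'$. The ideal $I_C$ is $C$-invariant, so it has an approximate identity of $C$-fixed elements. These lie in $J'_{j-1}\subset J_j$, and hence $I_C\subset J_j$.

If $I_F\subset J_j$ and $F$ is a finite union of closed sets $F_i$, then $I_{F_i}\subset J_j$ for some $i$, because $J_j$ is $H$-prime. So there are closed sets $F_n$ decreasing to a point $\chi$ with $I_{F_n}\subset J_j$. For $y\in A\rtimes K_j$,
\[
\|y+J_j\|\leq\sup_{\psi\in F_n}\|y+\psi\cdot J_j'\|\to\|y+\chi\cdot J_j'\|.
\]
Thus $\chi\cdot J_j'\subset J_j\subset J_j'$, and so $\chi^n\cdot J_j'\subset J_j$ for all $n\geq1$. A subsequence of $(\chi^n)$ converges to $1$, and therefore $J_j'=J_j$. By induction, $J'=J$.
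\end{proof}

\begin{lemma}\label{lem-finite}
Let $H_1$ be a closed normal subgroup of finite index in $H=S_P$, and let $J\in\Prim(A\rtimes H)$ with $\Res J=P$. There exists $J_0\in\Prim(A\rtimes H_1)$ with $\Res J_0=P$ such that $J$ is minimal among the primitive ideals containing $\Ind_{H_1}^HJ_0$. If $J_0$ is $P$-homogeneous, then so is $J$.
\end{lemma}

\begin{proof}
Let $B=A\rtimes H_1\subset A\rtimes H$ and let $\tau$ be irreducible with kernel $J$. The finite group $H/H_1$ acts ergodically on $\tau(B)'$, which is therefore finite-dimensional. Let $\tau_0$ be an irreducible summand of $\tau|_B$ and $J_0=\ker\tau_0$. Then $\tau$ is a summand of $\Ind\tau_0$, so $\Ind J_0\subset J$, and both of these ideals meet $B$ in the finite intersection $\bigcap_hh\cdot J_0$. Since $P$ is prime and $H$-invariant, it follows that $\Res J_0=P$.

Suppose that $J'$ is primitive and $\Ind J_0\subset J'\subset J$. Then $J'\cap B=J\cap B$. The subalgebra $S$ of $M(A\rtimes H)$ generated by $M(B)$ and $H$ is a ring-theoretic crossed product $M(B)*(H/H_1)$. The ideals $\{y\in S:y(A\rtimes H)\subset J'\}$ and $\{y\in S:y(A\rtimes H)\subset J\}$ are prime, are nested, and have the same intersection with $M(B)$. By the incomparability theorem of Lorenz and Passman \cite{LP}, nested prime ideals in a crossed product by a finite group coincide if they have the same intersection with the coefficient ring. Hence $J'=J$.

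If $J_0$ is $P$-homogeneous, apply Lemma~\ref{lem-baire} to it and induce the resulting representation to $H$. We obtain a finite sum of irreducible representations, each homogeneous on $A$ with kernel $P$. Since $J$ is prime, it contains the kernel of one of them, and by minimality it equals that kernel.
\end{proof}

\begin{thm}\label{thm-nilpotent}
Let $(A,G,\alpha)$ be a system and $P\in\Prim A$. If $S_P$ is discrete and virtually nilpotent, then EHI holds at $P$. In particular, every discrete virtually nilpotent group has EHI.
\end{thm}

\begin{proof}
Let $J\in\Prim(A\rtimes S_P)$ with $\Res J=P$, and apply Lemma~\ref{lem-finite} with $H_1$ nilpotent. By Lemma~\ref{lem-central}, with both groups equal to $H_1$, the ideal $J_0$ is $P$-homogeneous. Hence so is $J$, and Lemma~\ref{lem-baire} applies.
\end{proof}

For non-discrete stability subgroups we use the theorem of Sauvageot, Gootman and Rosenberg, with induced primitive ideals understood in Sauvageot's sense \cite{Sau,GR} (see also \cite[Chapter~9]{tfb2}). It gives the following: if $H$ is amenable, then every primitive ideal of $A\rtimes H$ is induced from a $Q$-homogeneous primitive ideal of $A\rtimes(H\cap S_Q)$ for some $Q\in\Prim A$.

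\begin{lemma}\label{lem-abelian}
Suppose that $S_P$ has a closed abelian normal subgroup $H_1$ of finite index. Suppose also that for every $Q\in\Prim A$ with $Q\neq P$ and $\bigcap_{h\in H_1}h\cdot Q=P$, either $S_Q\cap H_1$ is discrete or $S_Q\subset H_1$. Then EHI holds at $P$.
\end{lemma}

\begin{proof}
Let $J$ and $J_0$ be as in Lemma~\ref{lem-finite}. Write $J_0=\Ind_K^{H_1}J_1$, where $K=H_1\cap S_Q$ and $J_1$ is primitive and $Q$-homogeneous. Then $\bigcap_{h\in H_1}h\cdot Q=\Res J_0=P$.

If $Q=P$, then $J_0=J_1$ is $P$-homogeneous. If $K$ is discrete, then $J_2=\bigcap_{h\in H_1}h\cdot J_1$ is $H_1$-prime with $\Res J_2=P$. So $J_2$ is $P$-homogeneous by Lemma~\ref{lem-central}, and hence so is $J_0=\Ind_K^{H_1}J_2$. In both cases $\Ind_{S_P}^GJ$ is primitive by Lemmas~\ref{lem-finite} and~\ref{lem-baire}.

Otherwise $K=S_Q$. By Lemma~\ref{lem-baire}, both $\Ind_K^{S_P}J_1$ and $\Ind_K^GJ_1$ are primitive. The first is $\Ind_{H_1}^{S_P}J_0$, so it equals $J$ by minimality. Hence the second is $\Ind_{S_P}^GJ$.
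\end{proof}

We call a connected Lie group \emph{exceptional} if it is locally isomorphic to the $ax+b$ group, the three-dimensional Heisenberg group or the motion group of the plane.

\begin{prop}\label{prop-exceptional}
Every exceptional group has EHI.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-subquotient} we may assume that $G$ is simply connected. In the third case, $G=\C\rtimes\R$ with $\theta\in\R$ acting by $e^{i\theta}$. Let $H=S_P$, with identity component $H_0$.

Discrete subgroups of the $ax+b$ group are abelian. Those of $\C\rtimes\R$ are discrete groups of isometries of $\R^3$, and hence are virtually abelian by Bieberbach's theorem. So for all three groups Theorem~\ref{thm-nilpotent} applies if $\dim H=0$. If $H\supset[G,G]$, which is automatic when $\dim H\geq2$, then Theorem~\ref{thm-periodic} applies. If $H\cong\R$, then every proper closed subgroup of $H$ is discrete, and Lemma~\ref{lem-abelian} applies. So we may assume that $H\neq H_0\cong\R$ and $H\not\supset[G,G]$. This is impossible in the $ax+b$ group, where every one-parameter subgroup other than $[G,G]$ is its own normaliser.

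Let $G$ be the Heisenberg group, with centre $Z$. The normaliser of $H_0$ is $H_0Z$, so $H=H_0(H\cap Z)$ is abelian. Suppose that $\bigcap_{h\in H}h\cdot Q=P$ and $S_Q\cap H$ is not discrete. Then $H_0\subset S_Q$, so $P=\bigcap_{z\in H\cap Z}z\cdot Q$, and hence $S_Q\subset S_P$. Thus Lemma~\ref{lem-abelian} applies with $H_1=H$.

Finally, let $G=\C\rtimes\R$. A one-parameter subgroup not contained in $\C$ is its own normaliser, so $H_0$ is a line in $\C$. Its normaliser is $\C\rtimes\pi\Z$. If $H\cap\C\neq H_0$, then Corollary~\ref{cor-metric} applies with $N=\C$. So assume that $H\cap\C=H_0$. Let $T$ be the abelian normal subgroup $\C\times2\pi\Z$, and set $H_1=H\cap T$. Then $H_1$ has index at most two in $H$, and $H_1/H_0$ is cyclic.

Suppose that $Q\neq P$, that $\bigcap_{h\in H_1}h\cdot Q=P$, and that $S_Q\cap H_1$ is not discrete. This group contains $H_0$, and it has infinite index in $H_1$ because $P$ is prime. So it equals $H_0$. Since $S_Q\cap T$ commutes with $H_1$, it fixes $P$, and hence $S_Q\cap T=H_0$. Thus $S_Q$ normalises $H_0$. Every $s\in S_Q$ therefore has $s^2\in S_Q\cap T\subset\C$, which forces $s\in\C$. So $S_Q=H_0\subset H_1$, and Lemma~\ref{lem-abelian} applies.
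\end{proof}

\section{Escaping subgroups and the failure of primitivity}\label{sec-escape}

We now consider behaviour opposite to that in Theorem~\ref{thm-periodic}, in which $H$ pushes part of $G/H$ to infinity.

\begin{defn}\label{defn-escape}
Let $M$ be a closed normal subgroup of $G$, and let $H$ and $L$ be closed subgroups containing $M$ with $L\neq M$. We say that $L$ \emph{escapes from $H$ modulo $M$} if, for every compact subset $K$ of $G$, there exists $h\in H$ such that
\[
h(L\setminus M)\cap KH=\emptyset.
\]
If $M=\{e\}$ we just say that $L$ \emph{escapes from} $H$.
\end{defn}

Since compact subsets of $G/M$ lift to $G$, the condition says that $L/M$ escapes from $H/M$ in $G/M$.

\begin{examples}\label{ex-models}
(1) Let $G=\R\rtimes\Z$, where the generator acts as multiplication by $r>1$. The integer translations escape from $H=\{0\}\times\Z$, because $H$ acts on $G/H\cong\R$ by dilations.

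(2) Let $G$ be the three-dimensional Heisenberg group, with Lie algebra generated by $X$ and $Y$. Then $\exp\Z Y$ escapes from $H=\exp\R X$, because $\exp(nX)\exp(kY)H$ is the point $(k,nk)$ of $G/H\cong\R^2$. The same works in the discrete Heisenberg group.

(3) Let $G=\C\rtimes\Z_3$, where the generator acts by $\omega=e^{2\pi i/3}$. Then $\Z_3$ escapes from $H=\R\subset\C$, because the lines $n+\omega^{\pm1}\R$ tend to infinity with $n$.
\end{examples}

\begin{thm}\label{thm-escape}
Suppose that $L$ escapes from $H$ modulo $M$.
\begin{enumerate}
\item If $M=\{e\}$, then there are a system $(A,G,\alpha)$ and $P\in\Prim A$ with $S_P=H$ such that strong-EHI fails at $P$.
\item If $M$ is not discrete, then there are a system $(A,G,\alpha)$ and $P\in\Prim A$ with $S_P=H$ such that EHI fails at $P$.
\end{enumerate}
\end{thm}

The proof needs three lemmas, in which $M$ is either trivial or non-discrete. Taking $K$ to be a neighbourhood of $e$ in Definition~\ref{defn-escape} shows that $H\cap L=M$ and that $M$ is open in $L$. We fix $l_0\in L\setminus M$ and replace $L$ by the subgroup generated by $M$ and $l_0$. Thus $L/M$ is a non-trivial discrete cyclic group.

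Let $(U_i)_{i\geq1}$ be a decreasing basic sequence of relatively compact open neighbourhoods of $e$ in $G$, with $U_1U_1^{-1}\cap L\subset M$. Let $(K_n)_{n\geq1}$ be an increasing sequence of compact sets whose interiors cover $G$.

\begin{lemma}\label{lem-regions}
There are $h_n\in H$ such that the sets $R_0=MU_1$ and $R_n=Mh_n^{-1}K_n$ $(n\geq1)$ have the following properties:
\begin{enumerate}
\item the sets $lR_n$, for $lM\in L/M$ and $n\geq0$, are pairwise disjoint;
\item $lR_n\cap HU_1=\emptyset$ for $n\geq1$ and $l\in L\setminus M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translates of $R_0$ are disjoint by the choice of $U_1$. Given $h_1,\dots,h_{n-1}$, put $C=\overline{U_1}\cup\bigcup_{j<n}h_j^{-1}K_j$, and choose $h_n$ as in Definition~\ref{defn-escape} for
\[
K=K_nK_n^{-1}\cup K_nC^{-1}\cup K_nC^{-1}l_0.
\]
Let $l\in L$. If $lR_n$ meets $R_n$, then $h_nl\in K_nK_n^{-1}H$, so $l\in M$. If $lR_n$ meets $HU_1$, then $h_nl^{-1}\in K_nC^{-1}H$, so again $l\in M$. If $R_n$ meets $lC$, then $h_nl\in K_nC^{-1}M$. Then $h_nl$ and $h_nll_0$ both lie in $KH$, which is impossible because $l$ and $ll_0$ are not both in $M$.
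\end{proof}

Let $A$ be the universal $C^*$-algebra generated by elements $x_i(\phi)$, for $i\in\Z$ and $\phi\in L^1(G)$, such that each $x_i:L^1(G)\to A$ is a linear contraction. It is separable, and $\alpha_s(x_i(\phi))=x_i(\phi(s^{-1}\,\cdot\,))$ defines a strongly continuous action of $G$.

By a \emph{field} on $\HH$ we mean a family $b=(b_i)_{i\in\Z}$ of weakly Borel functions from $G$ to the unit ball of $B(\HH)$. A field defines a representation $\pi_b$ of $A$ such that
\begin{equation}\label{eq-field}
\pi_b(\alpha_s(x_i(\phi)))=\int_G\phi(t)b_i(st)\,dt.
\end{equation}
Since $B(\HH)$ is the dual of a separable Banach space, every representation of $A$ on $\HH$ arises in this way. Given a unitary representation $W$ of a closed subgroup, we call $b$ \emph{$W$-equivariant} if $b_i(lt)=W_lb_i(t)W_l^*$ for all $i$, $l$ and $t$. In that case $(\pi_b,W)$ is covariant.

Let $\gamma$ and $\beta$ be the natural actions of $G$ on $C^*(M)$ and $A\rtimes M$. The map $\phi\otimes v\mapsto v\,x_i(\phi)$ extends to a contraction from the projective tensor product $L^1(G,C^*(M))$ into $A\rtimes M$. Let $y_i(\phi,v)$ be the image of the function $t\mapsto\phi(t)\gamma_t(v)$. If $b$ is $W$-equivariant for a representation $W$ of $M$, then approximation by elementary tensors gives
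\begin{equation}\label{eq-y}
(\pi_b\rtimes W)(\beta_s(y_i(\phi,v)))=\int_G\phi(t)W(\gamma_{st}(v))b_i(st)\,dt.
\end{equation}

Let $P$ be the ideal of $A$ generated by the $x_i(\phi)$ for which $i\geq1$ and $\phi$ vanishes off $HU_i$.

\begin{lemma}\label{lem-regular}
We have $\{s\in G:s\cdot P=P\}=H$. There is a field $c$ on a space $L^2(M,\HH_0)$, equivariant for the left-regular representation $\lambda$, such that $\ker\pi_c=P$ and $c_i=0$ on $HU_i$ for $i\geq1$. If $M$ is not discrete, then
\begin{equation}\label{eq-corona}
\|\pi_c(a)+(\pi_c\rtimes\lambda)(y)\|\geq\|a+P\|\qquad(a\in A,\ y\in A\rtimes M).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $P$ is $H$-invariant. If $s\notin H$, then $sU_i\cap HU_i=\emptyset$ for some $i\geq1$. The scalar field whose only non-zero term is $b_i=1_{sU_i}$ annihilates $P$ but not $\alpha_s(x_i(1_{U_i}))$. So $s\cdot P\neq P$.

Choose a field $c^0$ on $\HH_0$ which defines a non-degenerate representation with kernel $P$. After a change on null sets, $c_i^0=0$ on $HU_i$ for $i\geq1$. Define $(c_i(t)\xi)(m)=c_i^0(m^{-1}t)\xi(m)$. Then $c$ is $\lambda$-equivariant and $(\pi_c(a)\xi)(m)=\pi_{c^0}(\alpha_m^{-1}(a))\xi(m)$. Since $M\subset H$, we have $\ker\pi_c=P$ and $c_i=0$ on $HU_i$.

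Suppose that $M$ is not discrete. Let $(O_k)$ be a decreasing basic sequence of compact symmetric neighbourhoods of $e$ in $M$. Their Haar measures $|O_k|$ tend to $0$. For a unit vector $\eta\in\HH_0$, set $\xi_k=|O_k|^{-1/2}1_{O_k}\eta$. If $v\in C_c(M)$, then the functions $\lambda(v)\xi_k$ are supported in a fixed compact set and bounded by $\|v\|_\infty|O_k|^{1/2}$. It follows that $(\pi_c\rtimes\lambda)(y)\xi_k\to0$ for all $y\in A\rtimes M$. But $\|\pi_c(a)\xi_k\|\to\|\pi_{c^0}(a)\eta\|$, and taking the supremum over $\eta$ gives \eqref{eq-corona}.
\end{proof}

Let $W$ be the left-regular representation of $L$ on $\HH=L^2(L,\HH_0)$. Since $M$ is open in $L$, the space $L^2(M,\HH_0)$ is an $M$-invariant subspace of $\HH$. We extend operators on it by zero. If $M$ is trivial, put $u=0$. Otherwise, choose $v\geq0$ in $C^*(M)$ with $\|W(v)\|>1$, and put $u=\min(v,1)$ and $f=(v-1)_+$. Then
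\[
0\leq u\leq1,\qquad fu=f,\qquad W(f)\neq0.
\]

Let $\I=\Ind_L^G\K(\HH)$, for the action $\Ad W$, and let $\I_0$ be the ideal of functions in $\I$ which vanish off $LU_1=LR_0$. Choose a dense sequence $(d_i)_{i\leq0}$ in the unit ball of $\I_0$ such that $d_0=0$ and, for each $j$, some non-zero $d_i$ vanishes off $LU_j$. Put $d_i=0$ for $i\geq1$. By Lemma~\ref{lem-regions}(1) and the equivariance of $c$, the formula
\[
b_i(t)=\begin{cases}
W_l\big(1-W(\gamma_r(u))\big)c_i(r)W_l^*&\text{if $t=lr$ with $l\in L$ and $r\in\bigcup_{n\geq1}R_n$},\\
d_i(t)&\text{otherwise}
\end{cases}
\]
gives a well-defined $W$-equivariant field on $\HH$. Set $\pi=\pi_b$ and $Q=\ker\pi$.

\begin{lemma}\label{lem-converge}
The representation $\pi$ is irreducible, $\bigcap_{h\in H}h\cdot Q=P$, and $P$ is primitive.
\end{lemma}

\begin{proof}
Letting $\phi$ approach the point mass at $e$ in \eqref{eq-field}, we see that $\pi(A)$ contains each $d_i(e)$. Hence it contains $\K(\HH)$, and $\pi$ is irreducible. By Lemma~\ref{lem-regions}(2), $b_i=0$ on $HU_i$ for $i\geq1$. So $P\subset Q$, and hence $P\subset h\cdot Q$ for $h\in H$.

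If $\phi$ is supported in $K_n$, then \eqref{eq-field} and \eqref{eq-y} give
\[
\pi(\alpha_{h_n}^{-1}(x_i(\phi)))=\pi_c(\alpha_{h_n}^{-1}(x_i(\phi)))-(\pi_c\rtimes\lambda)(\beta_{h_n}^{-1}(y_i(\phi,u))).
\]
Let $a$ be a $*$-polynomial in generators $x_i(\phi)$ with $\phi\in C_c(G)$. It follows that, for large $n$, the difference $\pi(\alpha_{h_n}^{-1}(a))-\pi_c(\alpha_{h_n}^{-1}(a))$ lies in $(\pi_c\rtimes\lambda)(A\rtimes M)$, and is zero if $M$ is trivial. By Lemma~\ref{lem-regular}, $\|a+h_n\cdot Q\|\geq\|a+P\|$ for large $n$. Such elements $a$ are dense, so
\[
\|a+h_n\cdot Q\|\to\|a+P\|\qquad(a\in A).
\]
Thus $\bigcap_{h\in H}h\cdot Q=P$. If two ideals are not contained in $P$, then for large $n$ neither is contained in the prime ideal $h_n\cdot Q$, and so their product is not contained in $P$. Hence $P$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-escape}]
Let $\tau=\pi\rtimes W|_M$ and $\sigma=\Ind_M^H\tau$. By Lemmas~\ref{lem-regular} and~\ref{lem-converge}, $P$ is primitive, $S_P=H$ and $\Res(\ker\sigma)=P$. Set $\Pi=\Ind_H^G\sigma\simeq\Ind_M^G\tau$.

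(1) Let $M=\{e\}$. We claim that $S_Q\subset L$. Let $Z_i=\{t:b_i(t)\neq0\}$. A Borel set $B$ meets $Z_i$ in a null set if and only if $x_i(L^1(B))\subset Q$. So each $s\in S_Q$ preserves $Z_i$ up to a null set. Scalar fields show that $x_0(\phi)\notin P$ for $\phi\neq0$, and hence $c_0\neq0$ almost everywhere. Therefore $Z_i\setminus Z_0$ agrees with the open set $\{t:d_i(t)\neq0\}$ up to a null set. Taking $d_i$ to be non-zero and to vanish off $LU_j$, we deduce that $sU_j$ meets $LU_j$. This holds for all $j$, so $s\in L$, as claimed.

Now $H\cap S_Q=\{e\}$, and $\sigma$ is irreducible by Lemma~\ref{lem-disjoint} with $Y=\{Q\}$. But $\Ind_{\{e\}}^L\pi\simeq(\pi\otimes1)\rtimes(W\otimes\lambda_L)$ is reducible, and hence so is $\Pi$.

(2) Let $M$ be non-discrete. Let $\mathcal C$ be the $C^*$-algebra of all functions $s\mapsto\tau(\beta_s(y))$ on $G$, where $y\in A\rtimes M$. It is invariant under right translation and consists of multipliers of $\I$. We claim that $\I\subset\mathcal C$.

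Since $f(1-u)=0$, we have $W(\gamma_t(f))b_i(t)=W(\gamma_t(f))d_i(t)$ for all $t\in G$. Letting $\phi$ approach the point mass at $e$ in \eqref{eq-y}, and using the density of the $d_i$, we see that $\mathcal C\cap\I$ contains
\[
s\mapsto W(\gamma_s(f))d(s)\qquad(d\in\I_0).
\]
Given $s\notin L$, one of these functions is non-zero at $e$ and zero at $s$. In particular, evaluation at $e$ maps $\mathcal C\cap\I$ onto a non-zero ideal of $\tau(A\rtimes M)$, which acts irreducibly. By translation invariance, the evaluations at distinct points of $L\backslash G$ restrict to inequivalent irreducible representations of $\mathcal C\cap\I$. These evaluations exhaust the spectrum of the liminal algebra $\I$, so $\mathcal C\cap\I=\I$ by the Stone--Weierstrass theorem \cite[11.1.4]{Dix}. This proves the claim.

In both $\sigma$ and $\Pi$, an element $y$ of $A\rtimes M$ acts by $(y\xi)(s)=\tau(\beta_s^{-1}(y))\xi(s)$. So these actions factor through $\mathcal C$, and $\I$ acts non-degenerately. The von Neumann algebra generated by $\sigma$ therefore contains multiplication by $h\mapsto\psi(Lh^{-1})$ for every $\psi\in C_0(L\backslash G)$. Since $H\cap L=M$, countably many of these functions separate the points of $H/M$, and hence they generate $L^\infty(H/M)$. By (I1), $\sigma$ is irreducible. Thus $J=\ker\sigma$ is a primitive ideal with $\Res J=P$.

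The algebra $\Pi(A\rtimes G)$ is the closed span of the products of the images of $\mathcal C$ and $C^*(G)$. Since $\I$ is an invariant ideal of $\mathcal C$, it contains as an ideal the range of the representation $\Ind_M^G(\epsilon\rtimes W|_M)$ of $\I\rtimes G$. By (I2) and induction in stages, this ideal is Morita equivalent to the range of the representation
\[
\Ind_M^L(\id\rtimes W|_M)\simeq(\id\otimes1)\rtimes(W\otimes\lambda_{L/M})
\]
of $\K(\HH)\rtimes L$. That range is $\K(\HH)\otimes C^*(L/M)$, which is not prime because $L/M$ is non-trivial and abelian. Hence $\Ind_H^GJ=\ker\Pi$ is not primitive.
\end{proof}

By Theorems~\ref{thm-nilpotent} and~\ref{thm-escape}, the discrete Heisenberg group has EHI but not strong-EHI. We can also say exactly which stability subgroups guarantee strong-EHI.

\begin{cor}
A group $H$ is compact if and only if strong-EHI holds at $P$ for every system $(A,G,\alpha)$ and every $P\in\Prim A$ with $S_P\cong H$.
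\end{cor}

\begin{proof}
If $H$ is compact, then Theorem~\ref{thm-periodic} applies. If not, then $\Z_2$ escapes from $H\times\{e\}$ in $H\wr\Z_2$, and Theorem~\ref{thm-escape} applies.
\end{proof}

\section{The main theorem}\label{sec-main}

It remains to show that, for connected groups, the positive results of \S\S\ref{sec-irred}--\ref{sec-prim} and the counterexamples of \S\ref{sec-examples} and \S\ref{sec-escape} cover all cases.

\begin{lemma}\label{lem-lie}
Let $G$ be a connected amenable group such that $\overline{[G,G]}$ is not compact. Then some subquotient $G_1/M$ of $G$ is isomorphic to one of the three non-discrete groups in Examples~\ref{ex-models}. If $G$ is not exceptional, then $M$ can be chosen to be non-discrete.
\end{lemma}

\begin{proof}
If $C$ is a non-discrete compact normal subgroup, then $G/C$ satisfies the hypotheses, and the first assertion for $G/C$ gives both assertions for $G$. By the Gleason--Yamabe theorem and induction on dimension, we may therefore assume that $G$ is a Lie group with no compact normal subgroup of positive dimension. Then the nilradical $N$ of $G$ is simply connected. By amenability the Levi subalgebras of the Lie algebra $\g$ are compact, so $\g$ has no non-zero semisimple ideal. Let $\n$ be the Lie algebra of $N$.

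We claim that an ideal $\mathfrak c\supset\n$ of $\g$ which acts on $\n$ by nilpotent operators must equal $\n$. The radical of $\mathfrak c$ is a solvable ideal of $\g$, so its derived algebra lies in $\n$. By Engel's theorem the radical is nilpotent, and so it equals $\n$. A Levi subalgebra of $\mathfrak c$ acts nilpotently, and hence trivially, on $\n$. It is therefore the last term of the derived series of $\mathfrak c$, and so is an ideal of $\g$. Thus it is zero, and the claim follows. There are now three cases.

First, suppose that $\g$ acts nilpotently on $\n/[\n,\n]$. Then it acts nilpotently on $\n$, and $G=N$. Every non-abelian nilpotent Lie algebra contains a three-dimensional Heisenberg algebra $\mathfrak h$, which gives the first assertion. If $\dim[G,G]\geq2$, then we can apply this to the quotient of $G$ by a central line. If $\dim[G,G]=1$ and $\dim G>3$, then the centraliser of $\mathfrak h$ has dimension at least two, so $\g$ contains $\mathfrak h\oplus\R$. Thus $M$ can be chosen non-discrete unless $\g=\mathfrak h$.

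In the remaining cases some $X\in\g$ has an eigenvalue $\zeta\neq0$ on $\n/[\n,\n]$. There is a closed connected subgroup $N_1\supset[N,N]$ of $N$, normalised by $\exp\R X$, such that $N/N_1$ is $\R$ or $\C$ and $\exp tX$ acts on it as multiplication by $e^{t\zeta}$.

Second, suppose that we can take $\operatorname{Re}\zeta\neq0$. Choose $t$ so that $r=e^{t\zeta}$ is real and greater than $1$, and put $g=\exp tX$. Let $M\supset N_1$ be a closed connected subgroup of codimension one in $N$. The group $G_1=N\langle g\rangle$ normalises $M$, and it is closed because $r^\Z$ is discrete in $\R^\times$. We have $G_1/M\cong\R\rtimes\Z$. If $M$ is discrete, then $\dim N=1$. By the claim, $\g/\n$ then acts faithfully on $\n$, and $G$ is the $ax+b$ group.

Third, suppose that all eigenvalues of all elements of $\g$ on $\n/[\n,\n]$ are purely imaginary. Choose $t$ so that $e^{t\zeta}=\omega=e^{2\pi i/3}$, put $g=\exp tX$, and let $G_1$ be the closure of $N\langle g\rangle$. Then $G_1/N$ is abelian, so $G_1$ acts by conjugation on the coset $(N/N_1)g\cong\C$ in $G_1/N_1$. It acts by affine maps whose linear parts are powers of $\omega$. The element $g$ acts as multiplication by $\omega$, and $v\in N/N_1$ acts as translation by $(1-\omega)v$. We obtain a continuous homomorphism of $G_1$ onto $\C\rtimes\Z_3$ whose kernel $M$ contains $N_1$.

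If this $M$ is discrete, then $N=\C$, and $\g/\n$ acts faithfully on $\n$ by the claim. Each element of $\g$ acts with trace zero. After subtracting a multiple of $X$, it therefore acts as $z\mapsto c\bar z$ for some $c\in\C$. This map has eigenvalues $\pm|c|$, so $c=0$. Thus $\g=\C\rtimes\R X$, and $G$ is exceptional.
\end{proof}

\begin{thm}\label{thm-main}
Let $G$ be a connected, second-countable, locally compact group.
\begin{enumerate}
\item $G$ has strong-EHI if and only if $\overline{[G,G]}$ is compact.
\item $G$ has EHI if and only if either $\overline{[G,G]}$ is compact, or $G$ is a Lie group locally isomorphic to the $ax+b$ group, the three-dimensional Heisenberg group or the motion group of the plane.
\end{enumerate}
\end{thm}

\begin{proof}
Strong-EHI implies EHI, so the conditions are sufficient by Corollary~\ref{cor-metric} and Proposition~\ref{prop-exceptional}.

Conversely, suppose that $\overline{[G,G]}$ is not compact. If $G$ is not amenable, then it has a discrete non-abelian free subgroup \cite[Theorem~3.8]{Pat}, and both properties fail by Corollary~\ref{cor-free}. If $G$ is amenable, take $G_1$ and $M$ from Lemma~\ref{lem-lie}. By Examples~\ref{ex-models} and Theorem~\ref{thm-escape}(1), $G_1/M$ does not have strong-EHI. If $G$ is not exceptional, take $M$ non-discrete and pull the two subgroups in the example back to $G_1$. Theorem~\ref{thm-escape}(2) then shows that $G_1$ does not have EHI. In each case the failure passes to $G$ by Lemma~\ref{lem-subquotient}.
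\end{proof}

We finish by showing that Theorem~\ref{thm-nilpotent} is sharp in the sense described in the introduction.

\begin{thm}\label{thm-discrete}
Let $T$ be a finitely generated discrete group which is either linear over a field or virtually solvable. Then the following are equivalent:
\begin{enumerate}
\item $T$ is virtually nilpotent;
\item every discrete group containing some direct power $T^n$ with finite index has EHI;
\item $T\wr\Z_2$ has EHI.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Longrightarrow$ (2). These groups are virtually nilpotent, so Theorem~\ref{thm-nilpotent} applies.

(2) $\Longrightarrow$ (3). Take $n=2$.

(3) $\Longrightarrow$ (1). By Corollary~\ref{cor-free} and the Tits alternative \cite{Ti}, $T$ is virtually solvable. Suppose that it is not virtually nilpotent. By a theorem of Groves \cite{Gro} (see \cite{Br}), a subgroup of finite index in $T$ maps onto a subgroup $T_1$ of the affine group $k\rtimes k^\times$ of a field $k$, where $T_1$ is not virtually nilpotent. We may take $k$ to be finitely generated. Since $T_1$ is finitely generated and not virtually abelian, its translation subgroup $M$ is non-trivial, and some $t\in T_1$ has a linear part $r$ of infinite order.

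By \cite[Lemma~4.1]{Ti}, $k$ embeds in a local field in which $|r|\neq1$. Replacing $t$ by $t^{-1}$ if necessary, we may assume that $|r|>1$. Let $\chi$ be a continuous additive character of the local field which is non-trivial on $M$. Then $\chi(r^{-n}m)\to1$ for all $m\in M$. By Theorem~\ref{thm-examples}(b), $(M\rtimes\langle t\rangle)\wr\Z_2$ does not have EHI. This group is a subquotient of $T\wr\Z_2$, so Lemma~\ref{lem-subquotient} contradicts (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AaH} R.J. Archbold and A. an Huef, \emph{Strength of convergence in the orbit space of a transformation group}, J. Funct. Anal. \textbf{235} (2006), 90--121.

\bibitem{AaH2} R.J. Archbold and A. an Huef, \emph{Strength of convergence and multiplicities in the spectrum of a $C^*$-dynamical system}, Proc. London Math. Soc. (3) \textbf{96} (2008), 545--581.

\bibitem{AaH3} R.J. Archbold and A. an Huef, \emph{Strength of convergence in non-free transformation groups}, arXiv:1111.4282.

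\bibitem{Br} E. Breuillard, \emph{On uniform exponential growth for solvable groups}, Pure Appl. Math. Q. \textbf{3} (2007), 949--967.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{The ideal structure of $C^*$-algebras of \'etale groupoids with isotropy groups of local polynomial growth}, arXiv:2412.11805.

\bibitem{Dix} J. Dixmier, $C^*$-Algebras, North-Holland, Amsterdam, 1977.

\bibitem{E90} S. Echterhoff, \emph{On maximal prime ideals in certain group $C^*$-algebras and crossed product algebras}, J. Operator Theory \textbf{23} (1990), 317--338.

\bibitem{EW} S. Echterhoff and D.P. Williams, \emph{Inducing primitive ideals}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6113--6129.

\bibitem{Ef} E.G. Effros, \emph{A decomposition theory for representations of $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{107} (1963), 83--106.

\bibitem{Gl} J. Glimm, \emph{Families of induced representations}, Pacific J. Math. \textbf{12} (1962), 885--911.

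\bibitem{GR} E.C. Gootman and J. Rosenberg, \emph{The structure of crossed product $C^*$-algebras: a proof of the generalized Effros--Hahn conjecture}, Invent. Math. \textbf{52} (1979), 283--298.

\bibitem{Gr} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{Gro} J.R.J. Groves, \emph{Soluble groups with every proper quotient polycyclic}, Illinois J. Math. \textbf{22} (1978), 90--95.

\bibitem{IW} M. Ionescu and D.P. Williams, \emph{Irreducible induced representations of Fell bundle $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5059--5079.

\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem{LP} M. Lorenz and D.S. Passman, \emph{Prime ideals in crossed products of finite groups}, Israel J. Math. \textbf{33} (1979), 89--132.

\bibitem{MR} C.C. Moore and J. Rosenberg, \emph{Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. \textbf{22} (1976), 204--224.

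\bibitem{Pat} A.L.T. Paterson, Amenability, Math. Surveys and Monographs, vol.~29, Amer. Math. Soc., Providence, 1988.

\bibitem{Ped} G.K. Pedersen, $C^*$-Algebras and their Automorphism Groups, Academic Press, London, 1979.

\bibitem{Sau} J.-L. Sauvageot, \emph{Id\'eaux primitifs induits dans les produits crois\'es}, J. Funct. Anal. \textbf{32} (1979), 381--392.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{W2} D.P. Williams, \emph{The topology on the primitive ideal space of transformation group $C^*$-algebras and CCR transformation group $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{266} (1981), 335--359.

\bibitem{tfb2} D.P. Williams, Crossed Products of $C^*$-Algebras, Math. Surveys and Monographs, vol.~134, Amer. Math. Soc., Providence, 2007.

\end{thebibliography}
\end{document}
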